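\documentclass{amsart}
\usepackage{amssymb,mathrsfs,stmaryrd}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\bbO}{\mathbb O}
\newcommand{\calO}{\mathcal O}
\newcommand{\gra}{\mathfrak a}
\newcommand{\grf}{\mathfrak f}
\newcommand{\grp}{\mathfrak p}
\newcommand{\grq}{\mathfrak q}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\bs}{\backslash}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
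\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Orbit numbers and Gross curves]{On orbit numbers of quaternion orders, Gross curves and superspecial abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xue and Yu found a formula for the number of orbits of the Picard group of the center on the ideal classes of a totally definite quaternion order. We give a short geometric proof. The ideal classes index a disjoint union of Riemann spheres, and a nontrivial element of the Picard group fixes exactly two points on each sphere that it preserves. We also simplify the proofs of their two other main results: the count of endomorphism rings of superspecial abelian surfaces with Weil number $\pm\sqrt q$, and the integrality of $h(D)/h(F)$. The new proof of integrality applies to every order in every totally definite quaternion algebra.
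\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $q$ an odd power of $p$. By the work of Deuring, counting endomorphism rings of supersingular elliptic curves amounts to counting conjugacy classes, or \emph{types}, of maximal orders in a definite quaternion $\Q$-algebra. For abelian surfaces over $\F_q$ with Weil number $\pm\sqrt q$, the relevant algebra is the quaternion algebra $D$ over $F=\Q(\sqrt p)$ ramified only at the two real places, and nonmaximal orders also occur.

Fix a maximal order $\bbO_1\subset D$. If $p\equiv1\pmod4$, put $k=O_F/2O_F$, identify $\bbO_1/2\bbO_1$ with $R_1=\Mat_2(k)$, and let $\bbO_8$ and $\bbO_{16}$ be the preimages of the subrings
\begin{equation}\label{eq:subrings}
R_8=\begin{pmatrix}\F_2&0\\ k&k\end{pmatrix},\qquad R_{16}=\Mat_2(\F_2).
\end{equation}
The \emph{genus} of an order consists of the orders that are locally conjugate to it at every prime. Xue, Yang and Yu, building on Waterhouse, obtained the following description.

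\begin{thm}[{\cite[Theorem 6.1.2]{XYY1}, \cite[Theorem 1.3]{XYY2}}]\label{thm:rings}
The endomorphism rings of the superspecial abelian surfaces over $\F_q$ with Weil number $\pm\sqrt q$ are exactly the orders in the genus of $\bbO_1$ if $p\not\equiv1\pmod 4$, and those in the genera of $\bbO_1,\bbO_8,\bbO_{16}$ if $p\equiv1\pmod4$.
\end{thm}

Let $T(p)$ be the number of these rings up to isomorphism. As in \cite{XY}, isomorphisms are $\Z[\sqrt p]$-linear, so $T(p)$ counts $D^\times$-conjugacy classes. Write $h(d)$ for the class number of $\Q(\sqrt d)$. The first main result of Xue and Yu is an explicit formula.

\begin{thm}[{\cite[Theorem 1.2]{XY}}]\label{thm:T}
One has $T(2)=1$, $T(3)=2$ and $T(5)=3$. For $p\ge7$,
\[
T(p)=\frac{\zeta_F(-1)}2+\Bigl(13-5\Bigl(\frac2p\Bigr)\Bigr)\frac{h(-p)}8+\frac{h(-2p)}4+\frac{h(-3p)}6
\]
if $p\equiv3\pmod4$, and
\[
T(p)=8\zeta_F(-1)+\frac{h(-p)}2+\frac{2h(-3p)}3
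\]
if $p\equiv1\pmod4$.
\end{thm}

Their general theorem concerns any totally real field $F$ and any totally definite quaternion $F$-algebra $D$. Let $A$ be an order in $F$, and let $\calO\subset D$ be a \emph{proper $A$-order}, that is, a $\Z$-order of full rank with $\calO\cap F=A$. Let $\Cl(\calO)$ be the set of classes of locally principal right $\calO$-ideals, and $h(\calO)$ its cardinality. The group $\Pic(A)$, of order $h(A)$, acts by $[\gra][I]=[\gra I]$. Denote the number of orbits by $r(\calO)$.

A \emph{CM proper $A$-order} is an order $B$ in a totally imaginary quadratic extension of $F$ with $B\cap F=A$. Put $h(B)=\abs{\Pic(B)}$. Set $\delta(B)=1$ if $\bar B=B$, and $\delta(B)=0$ otherwise. For a prime $\ell$, let $m_\ell(B)$ be the number of $\calO_\ell^\times$-conjugacy classes of optimal embeddings $B_\ell\to\calO_\ell$, that is, $A_\ell$-algebra embeddings with torsion-free cokernel. Let $\mathscr B_{[\gra]}$ be the set of $A$-isomorphism classes $\llbracket B\rrbracket$ for which $\gra B$ is principal. Finally, let $\wt A$ be the order spanned over $A$ by the reduced norms from $\calO$, and let $\mathfrak C_2(A,\wt A)$ consist of those $[\gra]\in\Pic(A)$ for which $\gra^2\wt A$ has a totally positive generator.

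\begin{thm}[{\cite[Theorem 1.3]{XY}}]\label{thm:main}
For every proper $A$-order $\calO$ in $D$,
\[
r(\calO)=\frac1{h(A)}\Biggl(h(\calO)+\sum_{1\ne[\gra]\in\mathfrak C_2(A,\wt A)}\ \sum_{\llbracket B\rrbracket\in\mathscr B_{[\gra]}}\frac{2-\delta(B)}2\,h(B)\prod_\ell m_\ell(B)\Biggr).
\]
\end{thm}

From this they deduce an assertion of Vign\'eras \cite[p.~82]{V75}: $h(F)$ divides $h(\calO)$ when $\calO$ is maximal and $D$ is unramified at all finite places \cite[Theorem 5.4]{XY}. Lin and Xue \cite{LX1,LX2} extended the divisibility to residually unramified $O_F$-orders. We show that no hypothesis is needed.

\begin{thm}\label{thm:div}
For every proper $A$-order $\calO$ in $D$, the class number $h(\calO)$ is divisible by $h(\wt A)$, and hence by $h(F)$.
\end{thm}

Our purpose is to give simple proofs of Theorems \ref{thm:T}--\ref{thm:div}. We use no result of \cite{XY}. The inputs are textbook facts and Theorem~\ref{thm:rings}, which serves, as it does in \cite{XY}, only to translate Theorem~\ref{thm:T} into a statement about orders.

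Like Xue and Yu, we reduce Theorem~\ref{thm:main} by Burnside's lemma to counting the classes fixed by $[\gra]$, and we use Eichler's count of optimal embeddings. They connect the two by a double count of the generators of $\gra\calO_l(I)$, weighted by unit indices. A related count with pointed CM orders appears in \cite{LX2}. We replace this step by the fact that a nontrivial M\"obius transformation of finite order has two fixed points. The transformations act on the curve introduced over $\Q$ by Gross \cite[\S3]{Gr}; see also \cite{BD}. No weights or unit indices occur. The argument is modeled on the classical count of fixed points of Atkin--Lehner involutions \cite{Ogg}.

For $p\equiv1\pmod4$, the proof of Theorem~\ref{thm:T} in \cite{XY} uses the normalizers of $\bbO_8$ and $\bbO_{16}$, the class number of an auxiliary Eichler order, and the class number of $\bbO_{16}$ from \cite{XYY1}. It treats $p\equiv1$ and $p\equiv5\pmod8$ separately. We use instead the standard device of letting the units of a maximal order act on its suborders, and apply it to the three genera at once. Each maximal order carries sixteen endomorphism rings, and for $p>5$ every noncentral unit fixes exactly four of them. Hence
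\[
T(p)=4t+6\zeta_F(-1),
\]
where $t$ is the type number of maximal orders. The value of $t$ goes back to Peters, Kitaoka, Vign\'eras and Ponomarev (see \cite[\S1]{XYY1} and \cite{V75}), but we include its computation.

The idea of proving divisibility by comparing the fibers of the reduced norm, using the ramification of CM extensions at infinity, is due to Lin and Xue \cite{LX1}. They compute the fibers by the theory of spinor selectivity, which restricts the orders they can treat. We only show that the fibers are equal, which needs no such theory. The classification of CM extensions with odd relative class number, used in \cite{XY}, is not needed either.

Section~\ref{sec:curve} introduces the curve. Theorems \ref{thm:main}, \ref{thm:T} and \ref{thm:div} are proved in Sections \ref{sec:orbit}, \ref{sec:type} and \ref{sec:div}, respectively. Each of these three sections depends only on Section~\ref{sec:curve}.

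\section{Preliminaries on the Gross curve}\label{sec:curve}

Let $F,D,A,\calO$ be as in Theorem~\ref{thm:main}. A subscript $\ell$ denotes $\otimes_\Z\Z_\ell$, and a hat denotes $\otimes_\Z\wh\Z$. Let $\mathscr I$ be the set of locally principal fractional right $\calO$-ideals. The group $\wh D^\times$ acts on it by $gI=D\cap g\wh I$, and $\mathscr I=\wh D^\times/\wh\calO^\times$. For $I\in\mathscr I$ with left order $\calO_l(I)$, put $\Gamma_I=\calO_l(I)^\times/A^\times$. This group is finite, since it embeds into $M^\times/O_F^\times$ for a maximal order $M\supseteq\calO_l(I)$ \cite[V.1.2]{V80}.

Fix an embedding $F\subset\R$, and let $S$ be the set of $\R$-algebra homomorphisms $\varphi\colon\C\to D\otimes_F\R\simeq\mathbb H$. The map $\varphi\mapsto\varphi(i)$ identifies $S$ with the unit sphere of pure quaternions, which we regard as the Riemann sphere. Under conjugation, $D^\times/F^\times$ acts faithfully on $S$ by rotations, hence holomorphically. The stabilizer of $\varphi$ in $D^\times$ is $D^\times\cap\varphi(\C)$, because $\varphi(\C)$ is its own centralizer. The \emph{Gross curve} of $\calO$ is
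\[
X=D^\times\bs(S\times\mathscr I)=\coprod_{[I]\in\Cl(\calO)}X_I,\qquad X_I=\Gamma_I\bs S.
\]
Each $X_I$ is a quotient of the Riemann sphere by a finite group, so $X_I\simeq\mathbb P^1(\C)$.

To a point $x=[\varphi,I]$ we attach the ring
\[
B_x=\varphi^{-1}(\calO_l(I))\subset\C,
\]
which does not depend on the representative of $x$. It is an order in the field $\varphi^{-1}(D)$, and is either $A$ or a CM proper $A$-order. Each of the countably many noncentral elements of $D$ lies in $\varphi(\C)$ for only two $\varphi$. Hence every component of $X$ has points with $B_x=A$.

In sums over $B\subset\C$, the letter $B$ runs over the CM proper $A$-orders inside $\C$. Put $X(B)=\{x\in X\mid B_x=B\}$. If $K$ is the fraction field of $B$, then $\wh K^\times$ acts on $X(B)$ by
\begin{equation}\label{eq:CMaction}
z\cdot[\varphi,I]=[\varphi,\varphi(z)I].
\end{equation}
The next lemma is Eichler's count \cite[III.5.11]{V80}. We recall the usual proof, which works for any $A$.

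\begin{lem}\label{lem:Eichler}
$\abs{X(B)}=h(B)\prod_\ell m_\ell(B)$.
\end{lem}

\begin{proof}
Since $K\otimes_F\R=\C$, the $\varphi\in S$ with $\varphi(K)\subset D$ correspond to the $F$-embeddings $K\to D$. If there is none, then some $K_\ell$ does not embed into $D_\ell$ \cite[III.3.8]{V80}, and both sides vanish. Otherwise fix one such $\varphi$ and view $K$ inside $D$. All the others are conjugate to $\varphi$ by the Skolem--Noether theorem, so
\[
X(B)=K^\times\bs E/\wh\calO^\times,\qquad E=\{g\in\wh D^\times\mid\wh K\cap g\wh\calO g^{-1}=\wh B\}.
\]
Every point has stabilizer $K^\times\wh B^\times$ in $\wh K^\times$, so every orbit has $h(B)$ points. The set of orbits $\wh K^\times\bs E/\wh\calO^\times$ is the restricted product of its local analogues. The map $g_\ell\mapsto g_\ell^{-1}\varphi g_\ell$ identifies the factor at $\ell$ with the set counted by $m_\ell(B)$, which is a single point for almost all $\ell$ \cite[II.3.2]{V80}.
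\end{proof}

The following form of Eichler's class number formula is used only in Sections \ref{sec:type} and~\ref{sec:div}. Put $w(B)=[B^\times:A^\times]$.

\begin{lem}\label{lem:RH}
Let $\Sigma\subseteq\Cl(\calO)$, and let $X_\Sigma$ be the union of the corresponding components. Then
\[
\abs\Sigma=\sum_{[I]\in\Sigma}\frac1{\abs{\Gamma_I}}+\frac12\sum_{B\subset\C}\Bigl(1-\frac1{w(B)}\Bigr)\abs{X(B)\cap X_\Sigma}.
\]
\end{lem}

\begin{proof}
For $x=[\varphi,I]$, the stabilizer of $\varphi$ in $\Gamma_I$ is $\varphi(B_x^\times)/A^\times$. So the Riemann--Hurwitz formula for $S\to X_I$ reads
\[
2=\abs{\Gamma_I}\Bigl(2-\sum_{x\in X_I}\bigl(1-w(B_x)^{-1}\bigr)\Bigr).
\]
Divide by $2\abs{\Gamma_I}$ and sum over $\Sigma$.
\end{proof}

\section{Picard group action on the Gross curve}\label{sec:orbit}

Since $F^\times$ acts trivially on $S$, the rule $[\gra]\cdot[\varphi,I]=[\varphi,\gra I]$ defines an action of $\Pic(A)$ on $X$. It permutes the components according to the action on $\Cl(\calO)$.

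\begin{lem}\label{lem:stab}
The class $[\gra]$ fixes $x\in X$ if and only if $\gra B_x$ is principal.
\end{lem}

\begin{proof}
The point $x=[\varphi,I]$ is fixed exactly when $\gra I=\varphi(z)I$ for some nonzero $z\in\varphi^{-1}(D)$. This equality says that both $\varphi(z)^{-1}\gra$ and $\varphi(z)\gra^{-1}$ lie in $\calO_l(I)$. Equivalently, $z^{-1}\gra$ and $z\gra^{-1}$ lie in $B_x$, that is, $\gra B_x=zB_x$.
\end{proof}

\begin{prop}\label{prop:fixed}
If $[\gra]\ne1$, then the number of ideal classes fixed by $[\gra]$ is
\[
\frac12\sum_{\substack{B\subset\C\\ \gra B\ \mathrm{principal}}}h(B)\prod_\ell m_\ell(B).
\]
\end{prop}

\begin{proof}
Suppose that $[\gra]$ fixes $[I]$, say $\gra I=\lambda I$. Then $[\gra]$ acts on $X_I\simeq\mathbb P^1(\C)$ by the automorphism induced by the rotation $\lambda^{-1}$. This automorphism has finite order, since $\Pic(A)$ is finite. It is not the identity, since it moves the points with $B_x=A$ by Lemma~\ref{lem:stab}. A nontrivial element of finite order in $\PGL_2(\C)$ is diagonalizable, so it has exactly two fixed points.

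Thus $[\gra]$ has twice as many fixed points on $X$ as on $\Cl(\calO)$. By Lemma~\ref{lem:stab}, its fixed set on $X$ is the disjoint union of the $X(B)$ with $\gra B$ principal. Now apply Lemma~\ref{lem:Eichler}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Burnside's lemma, $h(A)r(\calO)$ is the sum over $\Pic(A)$ of the numbers of fixed ideal classes. The trivial class contributes $h(\calO)$. If $\gra I=\lambda I$, then taking reduced norms locally gives $\gra^2\wt A=\Nr(\lambda)\wt A$, and $\Nr(\lambda)$ is totally positive. So only classes in $\mathfrak C_2(A,\wt A)$ contribute. For the nontrivial ones use Proposition~\ref{prop:fixed}. An isomorphism class $\llbracket B\rrbracket$ is represented in $\C$ by $B$ and $\bar B$ only, so it occurs $2-\delta(B)$ times in that sum.
\end{proof}

\begin{rem}
The proof shows that only finitely many terms are nonzero. In fact $\mathscr B_{[\gra]}$ is finite for $[\gra]\ne1$, as shown in \cite[Proposition 3.2]{XY}. Here is a direct argument. Let $\gra B=zB$, with $B\subset K$. Then $z\notin F$, since otherwise $z^{-1}\gra$ and $z\gra^{-1}$ would lie in $A$. As $zO_K=\bar zO_K$, Kronecker's theorem shows that $z/\bar z$ is a root of unity. Either it generates $K$ over $F$, or it is $-1$ and $z^2$ generates $\gra^2O_F$. This leaves finitely many fields $K$. For each of them, $z$ has finitely many possible values modulo $A^\times$, and $B$ lies between the lattices $A\oplus z^{-1}\gra$ and $O_K$.
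\end{rem}

\section{Calculation of $T(p)$}\label{sec:type}

In this section $F=\Q(\sqrt p)$ and $D$ is unramified at all finite places. We apply Section~\ref{sec:curve} only with $A=O_F$ and $\calO=\bbO_1$. For a maximal order $M$, put $\Gamma_M=M^\times/O_F^\times$. Sums over $M$ run over the $t$ types of maximal orders. We use four classical facts.
\begin{enumerate}
\item[(a)] The number $h(F)$ is odd \cite[Corollary 18.4]{CH}. If $p\equiv1\pmod4$, the fundamental unit has norm $-1$, so totally positive units are squares.
\item[(b)] The maximal orders form one genus, the normalizer of $\wh M$ in $\wh D^\times$ is $\wh F^\times\wh M^\times$, and all $m_\ell(B)$ equal $1$ \cite[II.2, II.3.2]{V80}.
\item[(c)] Eichler's mass formula \cite[V.2.3]{V80} gives
\[
\sum_{[I]\in\Cl(\bbO_1)}\abs{\Gamma_I}^{-1}=\tfrac12h(F)\zeta_F(-1).
\]
\item[(d)] Let $K\supset F$ be a biquadratic CM field with imaginary quadratic subfields $k_1,k_2$, and let $\chi$ be the quadratic character of $K/F$. For the $O_F$-order $B\subset K$ of conductor $\grf$, one has $h(B)/w(B)=\frac12h(F)L_K\psi(\grf)$, where
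\[
L_K=\prod_{j=1}^2\frac{2h(k_j)}{\abs{O_{k_j}^\times}},\qquad
\psi(\grf)=\Nm(\grf)\prod_{\grq\mid\grf}\Bigl(1-\frac{\chi(\grq)}{\Nm(\grq)}\Bigr).
\]
This combines Dedekind's formula \cite[p.~95]{V80} with the analytic formula for $h(K)/h(F)$ \cite[Theorem 4.17]{Wa}, whose factor $Qw$ is $2w(O_K)$.
\end{enumerate}

\begin{lem}\label{lem:mass}
The normalizer of $M$ in $D^\times$ is $F^\times M^\times$. Moreover, $h(\bbO_1)=h(F)t$ and $\sum_M\abs{\Gamma_M}^{-1}=\zeta_F(-1)/2$.
\end{lem}

\begin{proof}
By (b), the types are the $\Pic(O_F)$-orbits on $\Cl(\bbO_1)$, and $\lambda$ normalizes $M$ if and only if $\lambda M=\gra M$ for some fractional $O_F$-ideal $\gra$. In that case $\gra^2=\Nr(\lambda)O_F$, so $\gra$ is principal by (a). This proves the first claim and shows that $\Pic(O_F)$ acts freely. The rest follows from (c).
\end{proof}

Let $u\notin F$ be a unit in a CM extension of $F$. Then $\xi=u/\bar u$ is a root of unity, its order $n>1$ is the order of $u$ modulo $O_F^\times$, and
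\begin{equation}\label{eq:tau}
\Tr(u)^2/\Nr(u)=2+\xi+\bar\xi.
\end{equation}
In particular $\xi+\bar\xi\in F$, so
\begin{equation}\label{eq:orders}
n\in\{2,3,4,6\}\quad\text{or}\quad(p,n)\in\{(2,8),(3,12),(5,5),(5,10)\}.
\end{equation}

\begin{prop}\label{prop:t}
For $p=2,3,5$ one has $t=1,2,1$, and $\Gamma_M\simeq A_5$ when $p=5$. Let $p\ge7$ and $s=\bigl(\frac2p\bigr)$. Then
\[
t=\frac{\zeta_F(-1)}2+\frac{h(-3p)}6+
\begin{cases}
h(-p)/8&\text{if }p\equiv1\pmod4,\\
(13-5s)h(-p)/8+h(-2p)/4&\text{if }p\equiv3\pmod4.
\end{cases}
\]
\end{prop}

\begin{proof}
Let $p\ge7$. Lemmas \ref{lem:Eichler}, \ref{lem:RH} and \ref{lem:mass}, with (b) and (c), give
\begin{equation}\label{eq:t}
t=\frac{\zeta_F(-1)}2+\frac1{2h(F)}\sum_{B\subset\C}(w(B)-1)\frac{h(B)}{w(B)}.
\end{equation}
Here $w(B)-1$ counts the units $u\notin F$ of $B$ modulo $O_F^\times$, so we list all such $u$.

If $p\equiv3\pmod4$, then $2O_F=\grp^2$, and $\grp=\theta O_F$ for some $\theta$ by (a). The unit $2/\theta^2$ is totally positive and is not a square. It therefore represents the only nontrivial class of totally positive units modulo squares.

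For $n=2,3,4,6$, the number \eqref{eq:tau} is $0,1,2,3$. When nonzero, it generates the square of an ideal. This excludes $n=6$, and it excludes $n=4$ unless $p\equiv3\pmod4$. Modulo $O_F^\times$ the remaining cases are as follows.
\begin{itemize}
\item If $n=2$, then $u^2=-\Nr(u)$. So $u=i$, or $p\equiv3\pmod4$ and $u=\sqrt{-2}/\theta$.
\item If $n=3$, then $\Tr(u)$ is a unit and $u/\Tr(u)=(1\pm\sqrt{-3})/2$.
\item If $n=4$, then $\Tr(u)$ generates $\grp$ and $2u/\Tr(u)=1\pm i$. So $u=(1\pm i)/\theta$.
\end{itemize}
All the listed elements are units, and they are distinct modulo $O_F^\times$.

Let $K=F(u)$, and let $\grf_u$ be the conductor of $O_F[u]$. An $O_F$-order of $K$ contains $u$ exactly when its conductor divides $\grf_u$. By (d), each $u$ contributes $\frac14L_K\Psi_u$ to \eqref{eq:t}, where $\Psi_u=\sum_{\grf\mid\grf_u}\psi(\grf)$. We find $\grf_u$ from $(u-\bar u)^2O_F=\grf_u^2\mathfrak d_{K/F}$ and the conductor--discriminant formula $\Nm(\mathfrak d_{K/F})=d_{k_1}d_{k_2}/d_F$:
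\[
\begin{array}{c|c|c|c|c|c|c}
p\bmod4&u&\Nm((u-\bar u)^2)&\Nm(\mathfrak d_{K/F})&\grf_u&\Psi_u&L_K\\ \hline
1,3&(1\pm\sqrt{-3})/2&9&9&O_F&1&h(-3p)/3\\
1&i&16&16&O_F&1&h(-p)/2\\
3&i&16&1&\grp^2&7-3s&h(-p)/2\\
3&(1\pm i)/\theta&4&1&\grp&3-s&h(-p)/2\\
3&\sqrt{-2}/\theta&16&16&O_F&1&h(-2p)
\end{array}
\]
In the third and fourth rows, $K=F(\sqrt{-p})$ and $\chi(\grp)=s$, so $\psi(\grp)=2-s$ and $\psi(\grp^2)=4-2s$. Adding the contributions, with the rows marked $\pm$ counted twice, gives the formula.

For $p=2,3,5$, the mass $\zeta_F(-1)/2$ is $1/24,1/12,1/60$. A finite rotation group is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. So \eqref{eq:orders} gives $\abs{\Gamma_M}\le24$, unless $p=5$ and $\Gamma_M\simeq A_5$. Lemma~\ref{lem:mass} now settles $p=2$ and $p=5$.

For $p=3$ it gives $t\le2$, and $\abs{\Gamma_M}=12$ if $t=1$. Here $D=(-1,-1)_F$, because $F\otimes\Q_2$ is a field. If $t=1$, the Hurwitz units would force $\Gamma_M\simeq A_4$, while the unit $(\sqrt3+i)/2$ would give an element of order $6$ in $\Gamma_M$. Hence $t=2$.
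\end{proof}

For the next two results assume $p\equiv1\pmod4$. Then $k$ is $\F_2\times\F_2$ or $\F_4$. Let $\sigma$ be its nontrivial automorphism. Since $\abs{k^\times}$ is odd, we may identify $G=\PGL_2(k)$ with $\SL_2(k)$. This group acts by $g\cdot H=gH(g^\sigma)^{\mathsf T}$ on the set of sixteen Hermitian matrices
\[
V=\left\{\begin{pmatrix}a&b\\ b^\sigma&d\end{pmatrix}\Bigm| a,d\in\F_2,\ b\in k\right\}.
\]
A $k$-isomorphism $M/2M\simeq\Mat_2(k)$ gives a homomorphism $\Gamma_M\to G$, which is well defined up to conjugacy.

\begin{prop}\label{prop:sixteen}
$T(p)=\sum_M\abs{\Gamma_M\bs V}$.
\end{prop}

\begin{proof}
For an order $\Lambda\subset D$, let $\Lambda^\sharp$ be the right order of the largest $O_F$-submodule of $\Lambda$. The operation $\sharp$ commutes with conjugation by $\wh D^\times$. For $\bbO_1,\bbO_8,\bbO_{16}$, this submodule is the right $\bbO_1$-ideal generated at $2$ by $1$, $\diag(2,1)$, $2$, respectively, and by $1$ elsewhere. Hence $\bbO_r^\sharp=\bbO_1$ in all three cases.

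So $\sharp$ maps the union of the three genera equivariantly onto the set of maximal orders. Let $\Omega_M$ be its fiber over $M$. By Theorem~\ref{thm:rings} and Lemma~\ref{lem:mass}, $T(p)=\sum_M\abs{\Gamma_M\bs\Omega_M}$.

To identify $\Omega_M$, we conjugate by $\wh D^\times$ and assume $M=\bbO_1$. By (b), the fiber consists of the $\wh\bbO_1^\times$-conjugates of the three orders $\bbO_r$. Since $\wh\bbO_1^\times\to G$ is surjective, these correspond to the $G$-conjugates of $R_1,R_8,R_{16}$. We claim that these subrings have the same stabilizers as the matrices
\[
H_1=0,\qquad H_8=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad H_{16}=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
This is clear for $R_1$. Let $e_2$ be the second basis vector of $k^2$. The largest $k$-submodule of $R_8$ consists of the matrices with image in $ke_2$. So an element stabilizing $R_8$ is lower triangular, and the converse is immediate. On the other hand, $g\cdot H_8=v(v^\sigma)^{\mathsf T}$ with $v=ge_2$, and this equals $H_8$ exactly when $v\in k^\times e_2$. Finally, the stabilizer of $R_{16}$ is $\SL_2(\F_2)$ by the Skolem--Noether theorem. Since $gH_{16}g^{\mathsf T}=H_{16}$ for all $g\in\SL_2(k)$, we have $g\cdot H_{16}=H_{16}$ exactly when $g^\sigma=g$. This proves the claim.

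The three stabilizers have indices $1,9,6$ if $k=\F_2\times\F_2$, and $1,5,10$ if $k=\F_4$. In both cases the orbits of the $H_r$ are distinct and fill all sixteen elements of $V$. Thus $\Omega_M\simeq V$ as $G$-sets.
\end{proof}

\begin{lem}\label{lem:four}
An element of order $2$ or $3$ in $\Gamma_M$ fixes exactly four points of $V$.
\end{lem}

\begin{proof}
By (a) and \eqref{eq:tau}, it is represented by some $u$ with $\Nr(u)=1$ and $\Tr(u)=e\in\{0,1\}$. Suppose that $u$ were scalar modulo a prime $\grq\mid2$. The scalar would have square $1$, so $u\equiv1\pmod{\grq M}$ and $2-e=\Nr(u-1)\in\grq^2$. This is impossible, since $2$ is unramified in $F$.

Therefore $u\bmod2$ is conjugate in $G$ to the companion matrix $g=\left(\begin{smallmatrix}0&1\\1&e\end{smallmatrix}\right)$. We have
\[
g\cdot\begin{pmatrix}a&b\\ b^\sigma&d\end{pmatrix}=
\begin{pmatrix}d&b^\sigma+ed\\ b+ed&a+e(b+b^\sigma+d)\end{pmatrix}.
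\]
The fixed points are given by $a=d$ and $b+b^\sigma=ed$. There are two choices of $d$, and two choices of $b$ for each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
If $p\not\equiv1\pmod4$, then $T(p)=t$, and Proposition~\ref{prop:t} applies.

Let $p\equiv1\pmod4$ and $p>5$. We saw in the proof of that proposition that every nontrivial element of $\Gamma_M$ has order $2$ or $3$. Burnside's lemma, Proposition~\ref{prop:sixteen} and Lemmas \ref{lem:four} and \ref{lem:mass} give
\[
T(p)=\sum_M\frac{16+4(\abs{\Gamma_M}-1)}{\abs{\Gamma_M}}=4t+6\zeta_F(-1).
\]
Substituting the value of $t$ yields the stated formula.

For $p=5$ there is one type, with $\Gamma_M\simeq A_5$. The map $\Gamma_M\to G=\SL_2(\F_4)$ is nontrivial by Lemma~\ref{lem:four}. It is therefore bijective, since $A_5$ is simple and $\abs G=60$. Thus $T(5)=\abs{G\bs V}=3$.
\end{proof}

\section{Integrality of $h(\calO)/h(F)$ for arbitrary orders}\label{sec:div}

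Let $F,D,A,\calO$ be general again. The reduced norm induces a map
\[
\nu\colon\Cl(\calO)\to\Pic(\wt A),\qquad[g\calO]\mapsto[\Nr(g)\wt A].
\]
We also view $\nu$ as a function on $X$ that is constant on components.

\begin{proof}[Proof of Theorem~\ref{thm:div}]
We apply Lemma~\ref{lem:RH} to $\Sigma=\nu^{-1}(c)$ and show that no term on its right side depends on $c\in\Pic(\wt A)$.

For the first term we use the familiar volume argument. Give the unimodular group $\mathcal G=\wh D^\times/\wh A^\times$ the Haar measure for which $U=\wh\calO^\times/\wh A^\times$ has volume $1$. The subgroup $\Delta=D^\times/A^\times$ meets $gUg^{-1}$ in the finite group $\Gamma_{g\calO}$. Hence $\Delta$ is discrete, and $\Delta\bs\Delta gU$ has volume $\abs{\Gamma_{g\calO}}^{-1}$. The first term is thus the volume of the fiber of $\Delta\bs\mathcal G\to\Pic(\wt A)$ over $c$. Right translations preserve volume. They permute these fibers transitively, because $\Nr(\wh D^\times)=\wh F^\times$.

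Next let $B\subset\C$ have fraction field $K$. The action \eqref{eq:CMaction} on $X(B)$ satisfies
\[
\nu(z\cdot x)=[\Nm_{K/F}(z)\wt A]\,\nu(x).
\]
By class field theory, $F^\times\Nm_{K/F}(\mathbb A_K^\times)$ is the kernel of the quadratic idele class character of $K/F$. This character is nontrivial at each real place, so every finite idele is the finite part of an element of its kernel. Thus $F^\times\Nm_{K/F}(\wh K^\times)=\wh F^\times$. It follows that $\wh K^\times$ permutes the sets $X(B)\cap\nu^{-1}(c)$ transitively, and they all have the same size.

Therefore all fibers of $\nu$ on $\Cl(\calO)$ have the same size, and $h(\wt A)$ divides $h(\calO)$. Finally, $h(F)$ divides $h(\wt A)$, because $\Pic(\wt A)\to\Pic(O_F)$ is surjective.
\end{proof}

\end{document}
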